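\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\bT}{\mathbf T}
\newcommand{\bW}{\mathbf W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
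\newcommand{\fp}{\mathfrak p}
\newcommand{\an}{\mathrm{an}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Elliptic Quasi-invariants and Affine Springer Fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the elliptic quasi-invariants of an arbitrary irreducible Weyl group, together with their higher cohomology, in topological terms. The elliptic quasi-invariants of multiplicity $m$ are the sections of powers of the Looijenga bundle on a singular projective variety $M_m$. For every power except the critical one, we express all cohomology groups of this bundle through the cohomology of the coroot lattice with coefficients in the cohomology of split affine Springer fibres (or of moment graphs, if $m$ is not constant). We deduce a sharp vanishing theorem on $M_m$, formulas for the dimension and the character of the space of quasi-invariant theta functions, and a Verlinde type formula for affine Springer fibres. Spaces of the same family realize the exponential and the polynomial quasi-invariants. The proofs rest on the spectral decomposition of the affine Calogero--Moser operator with integer couplings.
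\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S1}

The algebras of quasi-invariants were introduced by O.~Chalykh and A.~Veselov \cite{CV} as rings of quantum integrals of Calogero--Moser systems. Let $W$ be the Weyl group of a root system $R$, acting in its reflection representation $V$, and let $m:R\to\Z_{\ge0}$ be a $W$-invariant function. The algebra $Q_m(W)$ consists of the polynomials $f\in\C[V]$ such that
\begin{equation}\label{Qinv}
s_\alpha f\equiv f \mod \alpha^{2m_\alpha}\ ,\qquad \forall\,\alpha\in R\,.
\end{equation}
Its structure is well understood: it is a Gorenstein algebra, free over the invariants, and its graded $W$-character is known \cite{EG,BEG,FVe}. On replacing the additive group by the multiplicative group or by an elliptic curve, one obtains the exponential and the elliptic quasi-invariants.

Yu.~Berest and A.~Ramadoss \cite{BR} proposed to realize all three kinds of quasi-invariants topologically, and they did so for $SU(2)$. In particular, they computed the quasi-invariant sections of the powers of the Looijenga bundle in rank one. For general groups, Berest, Liu and Ramadoss \cite{BLR} constructed spaces whose even equivariant cohomology is $Q_m(W)$ and computed their $K$-theory. The elliptic case presents a new difficulty. The underlying variety is projective, so that there is higher cohomology, and the conditions \eqref{Qinv} become a global interpolation problem for theta functions. We do not know of an earlier solution of this problem in rank greater than one.

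In this paper we solve it for all root systems, all multiplicities and all levels but one. The answer is topological, and the spaces that occur in it are affine Springer fibres.

\vspace{1ex}
\noindent{\bf Elliptic quasi-invariants.}
Let $G$ be a simple, simply connected compact Lie group of rank $r$, with root system $R$, weight lattice $P$ and coroot lattice $\Lambda$. We normalize the invariant form so that long roots have squared length $2$, and use it to embed $\Lambda$ in $P$. For a complex elliptic curve $E$, let $M=\Lambda\otimes E$, let $\pr:M\to M/W$ be the quotient map, and let $\cL$ be the $W$-equivariant Looijenga bundle on $M$ \cite{Lo}. The reflection $s_\alpha$ fixes pointwise the divisor $D_\alpha=\Ker(\alpha:M\to E)$. Put
\begin{equation}\label{Qell}
\cQ_m(n):=\Ker\Big[\,\pr_*\cL^n\xrightarrow{\ (1-s_\alpha)\ }\bigoplus_{\alpha>0}\pr_*\big(\cL^n/\cL^n(-2m_\alpha D_\alpha)\big)\Big]\ ,\qquad n\in\Z\,.
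\end{equation}
We call $M_m:=\Spec_{M/W}\cQ_m(0)$ the {\it variety of elliptic quasi-invariants}. The sheaves \eqref{Qell} correspond to the powers of an ample line bundle $\cL_m$ on $M_m$ (Lemma~\ref{local}), and $H^0(M_m,\cL_m^n)$ is the space of quasi-invariant theta functions of level $n$. A special role is played by the {\it critical level}
$$
\kappa:=\sum_{i=0}^r a_i^\vee\, m_{\alpha_i}\ ,
$$
where the $a_i^\vee$ are the dual labels of the extended Dynkin diagram and $m_{\alpha_0}$ is the multiplicity of the highest root. For constant $m$ we have $\kappa=mh^\vee$, with $h^\vee$ the dual Coxeter number.

\vspace{1ex}
\noindent{\bf Affine Springer fibres.}
Let $P_+^K$ be the finite set of dominant affine weights of level $K$. Each $\lambda\in P_+^K$ defines a $\Z$-grading of the Langlands dual affine Lie algebra $\check\g$, and hence a parahoric subgroup $\check P_\lambda$ of its group $\check G$. Fix a regular element $\sigma$ of the finite Cartan subalgebra. For constant $m$, we consider the affine Springer fibre (or affine Hessenberg variety)
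\begin{equation}\label{Hess}
\cH_\lambda:=\{\,g\check P_\lambda\in\check G/\check P_\lambda\ :\ \Ad(g^{-1})\sigma\in\check\g_{\ge-m}\,\}\,.
\end{equation}
When $G$ is simply laced, the union of the $\cH_\lambda$ is the locus fixed by the loop rotations of order dividing $K$ in the Springer fibre of $t^m\sigma$ in the affine Grassmannian of the adjoint group.

The cohomology $H^*(\cH_\lambda,\C)$ coincides with the cohomology $H^*(\Gamma_\lambda)$ of an explicit moment graph, which makes sense for all multiplicities (Definition~\ref{graph} and Proposition~\ref{pave}). It carries an action of the affine Weyl group $W\ltimes\Lambda$. Our main result is the following theorem of Borel--Weil--Bott type.

\begin{theorem}\label{Main}
For all $G$, $m$ and $E$, all $K\ge1$ and all $i$, there are isomorphisms of $W$-modules
\begin{align}
H^i(M_m,\,\cL_m^{\kappa+K})\ &\cong\ \bigoplus_{\lambda\in P_+^K}H^i\big(\Lambda,\,H^*(\Gamma_\lambda)\big)\,,\label{main1}\\
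H^i(M_m,\,\cL_m^{\kappa-K})\ &\cong\ H^{r-i}(M_m,\,\cL_m^{\kappa+K})^*\otimes\sgn\,.\label{main2}
\end{align}
If $m$ is constant, then $H^*(\Gamma_\lambda)=H^*(\cH_\lambda,\C)$.
\end{theorem}

For $m=0$ the spaces $\cH_\lambda$ are discrete, and \eqref{main1} reduces to the classical basis of theta functions indexed by $P/K\Lambda$. For $m\ne0$ the theorem carries information in both directions. The variety $M_m$ is not normal, and its dualizing sheaf is $\cL_m^{2\kappa}$. Our first corollary shows that Kodaira vanishing nevertheless holds for the powers of $\cL_m$.

\begin{cor}\label{Van}
If $n>2\kappa$, then $H^i(M_m,\cL_m^n)=0$ for $i>0$, and
$$
\dim H^0(M_m,\cL_m^n)=[P:\Lambda]\,(n-\kappa)^r\,.
$$
The vanishing fails for $n=2\kappa$. For $G=SU(N)$ and $n>2mN$, a permutation with cycles of lengths $l_1,\dots,l_p$ acts on $H^0(M_m,\cL^n_m)$ with trace
\begin{equation}\label{char}
N\,(n-mN)^{p-1}\prod_{j=1}^p\binom{(m+1)l_j-1}{l_j-1}\,.
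\end{equation}
\end{cor}

In the other direction, a count of invariant theta functions gives a result about affine Springer fibres.

\begin{cor}\label{Verl}
For all constant $m$ and all $K\ge1$, we have $H^i(W\ltimes\Lambda,\,H^*(\cH_\lambda,\C))=0$ for $i>0$, and
$$
\sum_{\lambda\in P_+^K}\dim H^*(\cH_\lambda,\C)^{W\ltimes\Lambda}\,=\,\big|P_+^{K+mh^\vee}\big|\,.
$$
\end{cor}

For simply laced $G$, $K=\ell$ and $m=\ell-1$, the spaces $\cH_\lambda$ are those used by Bezrukavnikov, Boixeda Alvarez, Shan and Vasserot to model the centre of the small quantum group. In that case Corollary~\ref{Verl} is a form of their dimension formula \cite[Theorem~C]{BBSV}, whose proof relies on the work \cite{BL} on Procesi bundles.

\vspace{1ex}
\noindent{\bf Exponential and polynomial quasi-invariants.}
The other two kinds of quasi-invariants are realized by spaces of the same family. For a dominant weight $\lambda\in P_+$ of $G$ itself, \eqref{Hess} defines a classical Hessenberg variety of the Langlands dual group, again with a moment graph $\Gamma_\lambda$. For constant $m$, let $Y_m$ be the Springer fibre of $t^m\sigma$ in the affine Grassmannian of $G$, where now $\sigma$ is regular in the Cartan subalgebra of $G$. It is stable under the maximal torus $T\subset G$, the loop rotations $S^1$ and the lattice $\Lambda$.

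\begin{theorem}\label{Other}
$(1)$ For all $m$, there is an isomorphism of $W$-modules
$$
\{f\in\C[P]\,:\,s_\alpha f\equiv f\ \mathrm{mod}\ (1-e^\alpha)^{2m_\alpha},\ \forall\,\alpha\in R\}\ \cong\ \bigoplus_{\lambda\in P_+}H^*(\Gamma_\lambda)\,.
$$

$(2)$ For constant $m$, there are $W$-equivariant isomorphisms of graded algebras
$$
H^*_{T\times S^1}(Y_m,\C)^\Lambda/(\hbar)\ \cong\ Q_m(W)\,,
$$
where $\hbar$ generates $H^2(BS^1,\C)$. The inclusions $Y_m\subset Y_{m+1}$ induce the inclusions $Q_{m+1}(W)\subset Q_m(W)$.
\end{theorem}

We should say what is not proved here. Theorem~\ref{Main} does not cover the critical level $n=\kappa$. The isomorphisms of Theorems~\ref{Main} and \ref{Other}(1) are linear, not multiplicative. Finally, we do not claim that our spaces satisfy the homotopy-theoretic axioms of \cite[Section~2.4]{BR}.

\vspace{1ex}
\noindent{\bf Relation to earlier work.}
Our main tool is the affine Calogero--Moser operator of Etingof and Kirillov \cite{EK}, which is a Knizhnik--Zamolodchikov--Bernard (KZB) heat operator (cf.~\cite{FW}). At the critical level it becomes the stationary operator studied in \cite{CEO}. We construct its eigenfunctions by adapting to affine root systems the theory of Baker--Akhiezer functions of \cite{CV,Ch00,Ch02}. The idea of applying a spectral projector to a function that is quasi-invariant for trivial reasons is taken from Chalykh's papers. Relations similar to Lemma~\ref{glue}(3) are known for elliptic hypergeometric integrals as resonance relations \cite{FVa}.

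The topology of split affine Springer fibres was described by Goresky, Kottwitz and MacPherson \cite{GKM04,GKM06}, and the action that we use is Tymoczko's dot action \cite{Ty}. Recognizing a moment graph by deforming and localizing in codimension one is a familiar method in representation theory (see \cite{AJS,BBSV}). The closest antecedent of Theorem~\ref{Other} is the description in \cite{BL} of the equivariant homology of these fibres as a bimodule over Cherednik algebras.

\subsection*{Contents of the paper}
In Section~\ref{S2} we decompose the quasi-invariant series of a finite or affine root system under the Calogero--Moser operator. In Section~\ref{S3} we construct the Baker--Akhiezer function and find its poles. In Section~\ref{S4} we identify the generalized eigenspaces of the operator with the cohomology of Hessenberg varieties (Theorem~\ref{Spec}). Theorem~\ref{Main} is proved in Section~\ref{S5} and its corollaries in Section~\ref{S6}. Section~\ref{S7} deals with polynomial quasi-invariants.

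\section{The Calogero--Moser operator}\label{S2}

In this section and the next two, we treat two cases at once. In the {\it finite case}, $\g$ is the complexified Lie algebra of $G$. In the {\it affine case}, $\g$ is the corresponding untwisted affine Kac--Moody algebra \cite{Kac}.

\subsection{Notation}
Let $\h$ be the Cartan subalgebra of $\g$, $\bW$ its Weyl group, $\bR$ the set of real roots, and $\bQ_+$ the monoid generated by the simple roots $\alpha_i$. We write $|\xi|^2=(\xi,\xi)$ for $\xi\in\h^*$.

In the affine case, $\h^*=P_\C\oplus\C\delta\oplus\C\omega_0$, where $\delta$ is the null root and $\omega_0$ is the basic weight. The level of $\xi$ is $(\xi,\delta)$. We have $\bW=W\ltimes\Lambda$ and $\bR=R+\Z\delta$, and we put $m_{\alpha+j\delta}=m_\alpha$. Let $\bP_n=n\omega_0+P+\Z\delta$ be the set of integral weights of level $n$. In the finite case we put $\bP_n=P$ for all $n$. Throughout, $K$ is a positive integer.

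Fix an integral weight $\rho$ with $\pair{\rho}{\alpha_i^\vee}=m_{\alpha_i}$ for all $i$. In the affine case it has level $\kappa$. Fix also a real linear form $\hgt$ on weights with $\hgt(\alpha_i)=1$. For $w\in\bW$, write $\xi\le_w\xi'$ if $\xi'-\xi\in w\bQ_+$. The words `leading' and `lower' and the symbol $\le$ refer to $w=1$.

\subsection{Quasi-invariant series}
Let $F\supseteq\C$ be a field, and let $\zeta\in\h^*\otimes F$. We consider formal sums
$$
f=\sum_{\xi\in\zeta+\bP_0}f_\xi\, e^\xi\ ,\qquad f_\xi\in F\,.
$$
Put $\hgt_w(\xi)=\hgt(w^{-1}(\xi-\zeta))$. Let $\cE_w^\zeta$ be the space of sums that have finitely many terms with $\hgt_w(\xi)\ge C$, for every real $C$. It is complete for the norm $\|f\|_w=\max_{\xi\in\supp f}\exp\hgt_w(\xi)$. We give $\cO^\zeta:=\bigcap_w\cE_w^\zeta$ the topology defined by all these norms. Clearly $\cO^\zeta=e^\zeta\cO^0$.

In the finite case, $\cO^0=F[P]$ with the discrete topology. In the affine case, put $q=e^{-\delta}$, and let $\bT$ be the split torus over $F((q))$ with character lattice $P$. The norms $\|\cdot\|_w$ are then Gauss norms, and the convex hull of their logarithmic radii is the whole space. Hence $\cO^0$ is the Fr\'echet algebra of entire analytic functions on $\bT$.

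For $a\in\bR$, let $\partial_ae^\xi=\frac12\pair{\xi}{a^\vee}e^\xi$. The restriction of $\sum_jx^j\,\partial_a^jf/j!$ to the hypersurface $e^a=1$ is the Taylor expansion of $f$ in the normal coordinate $x$, where $e^a=e^x$. On series with integral exponents, $s_a$ acts by $x\mapsto-x$.

\begin{defi}
The space $\cQ^\zeta$ of {\it quasi-invariant series} consists of those $f\in\cO^\zeta$ whose expansion along $e^a=1$ has no terms $x,x^3,\dots,x^{2m_a-1}$, for every $a\in\bR$.
\end{defi}

For integral $\zeta$, this says that $s_af\equiv f$ modulo $(1-e^a)^{2m_a}$. In general, every string $\xi_0+\Z a$ meets the support of $f\in\cO^\zeta$ in a finite set, and quasi-invariance amounts to the equations
\begin{equation}\label{string}
\sum_{\xi\in\xi_0+\Z a}\pair{\xi}{a^\vee}^{j}f_\xi=0\ ,\qquad j=1,3,\dots,2m_a-1\,,
\end{equation}
for all strings. In particular, $\cQ^\zeta$ is closed in $\cO^\zeta$.

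\subsection{The operator}
Let $\Delta e^\xi=|\xi|^2e^\xi$, and put
\begin{equation}\label{Ldef}
\vartheta=e^\rho\prod_{a>0}(1-e^{-a})^{m_a},\qquad
U=\sum_{a>0}\frac{m_a(m_a+1)\,|a|^2\,e^{-a}}{(1-e^{-a})^2}\,,\qquad
L=\vartheta\circ(\Delta-U)\circ\vartheta^{-1},
\end{equation}
where $a$ runs over the positive real roots. We have $\vartheta\in\cO^\rho$ and $\vartheta^2U\in\cO^{2\rho}$. Moreover, $w\vartheta=\pm\vartheta$ and $wU=U$ for $w\in\bW$. Thus $L$ is a $\bW$-invariant differential operator with meromorphic coefficients.

By invariance, we may replace $\rho$ and the positive roots in \eqref{Ldef} by their images under any $w\in\bW$. Expanding in geometric series, we see that $L$ acts continuously on $\cE_w^\zeta$, and
\begin{equation}\label{triang}
Le^\xi=|\xi-w\rho|^2\,e^\xi+(\text{terms with exponents}<_w\xi)\,.
\end{equation}
The coefficients in \eqref{triang} are polynomials in $\xi$.

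\begin{lemma}\label{pres}
The operator $L$ preserves $\cQ^\zeta$. In particular, its actions on the spaces $\cE_w^\zeta$ all agree on $\cQ^\zeta$.
\end{lemma}

\begin{proof}
For $f\in\cQ^\zeta$, the function $Lf$ is meromorphic, with possible poles only along the hypersurfaces $e^a=1$. For distinct $a>0$, these have no common components. Fix $a$ and write $m=m_a$. By $s_a$-symmetry, $\vartheta$ expands as $x^m$ times an invertible even series, and
$$
\Delta-U=|a|^2\big(\partial_x^2-m(m+1)x^{-2}\big)+\Delta'+(\text{an even power series in }x)\,,
$$
where $\Delta'$ acts only on the coefficients of the expansion. The condition on $f$ at $a$ says that $f/\vartheta$ involves only the powers $x^{-m+2j}$ and $x^{m+1+2j}$ with $j\ge0$. Since $\partial_x^2-m(m+1)x^{-2}$ kills $x^{-m}$ and $x^{m+1}$, this property is preserved by $\Delta-U$. Hence $Lf$ has no pole along $e^a=1$ and satisfies the condition at $a$. A meromorphic function without poles on a smooth space is analytic, so $Lf\in\cQ^\zeta$.
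\end{proof}

\subsection{Spectral projectors}
Let $f\in\cE_w^\zeta$. By \eqref{triang}, the series supported in $\supp f-w\bQ_+$ form an inverse limit of finite-dimensional $L$-modules, obtained by truncating in $\hgt_w$, on which $L$ is triangular. Decomposing these modules into generalized eigenspaces, we get projectors $\pi_c$ $(c\in F)$ on $\cE_w^\zeta$ such that
\begin{equation}\label{proj}
f=\sum_c\pi_cf\ ,\qquad \supp\pi_cf\subset\supp f-w\bQ_+\ ,\qquad\|\pi_cf\|_w\le\|f\|_w\,.
\end{equation}
It also follows from \eqref{triang} that
\begin{equation}\label{max}
\text{if }\ \pi_cf=f\ \text{ and $\xi$ is $\le_w$-maximal in }\supp f,\ \text{ then }\ |\xi-w\rho|^2=c\,.
\end{equation}

\begin{lemma}\label{projQ}
On $\cQ^\zeta$, the projectors $\pi_c$ do not depend on $w$. They are continuous endomorphisms of $\cQ^\zeta$, and the sum in \eqref{proj} converges in $\cQ^\zeta$. If $\zeta$ is integral, they commute with $\bW$.
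\end{lemma}

\begin{proof}
For every $w$, the diagonal entries in \eqref{triang} lie in the same countable set $\{|\xi-\rho|^2:\xi\in\zeta+\bP_0\}=\{c_1,c_2,\dots\}$. Fix $c$. Choose polynomials $g_N(t)$ such that, for $i\le N$, $g_N$ is congruent modulo $(t-c_i)^N$ to $1$ if $c_i=c$, and to $0$ otherwise. Then $g_N(L)f\to\pi_cf$ in $\cE_w^\zeta$. For $f\in\cQ^\zeta$, the sequence $g_N(L)f$ lies in $\cQ^\zeta$ and does not depend on $w$, by Lemma~\ref{pres}. Since convergence in any $\cE_w^\zeta$ implies convergence of coefficients, the limits agree. All claims now follow from \eqref{proj} and the fact that $\cQ^\zeta$ is closed.
\end{proof}

Every multiple of $\vartheta^2$ is quasi-invariant. Hence, for $\xi\in\h^*\otimes F$,
\begin{equation}\label{vxi}
v_\xi:=\pi_{|\xi|^2}(\vartheta^2e^{\xi-\rho})=e^{\xi+\rho}+(\text{lower terms})\ \in\ \cQ^{\xi+\rho}\,.
\end{equation}

Now take $F=\C$. Let $\cQ\subset\cE$ denote the spaces $\cQ^\zeta\subset\cE_1^\zeta$ for the coset $\zeta+\bP_0=\rho+\bP_K$, and put
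$$
V_c:=\pi_c\,\cQ\ ,\qquad N_c:=\{\mu\in\bP_K:\ |\mu|^2=c\}\,.
$$
As $K>0$, the set $N_c$ is a finite union of orbits $\bW\lambda\subset\lambda-\bQ_+$ of dominant weights. In particular, it has finitely many elements above any given height.

\begin{lemma}\label{Vc}
We have $V_c=\pi_c\,\cE=\prod_{\mu\in N_c}\C\,v_\mu$.
\end{lemma}

\begin{proof}
The second equality follows from \eqref{max} and \eqref{vxi}. By \eqref{proj}, $\|v_\mu\|_w\le C_w\exp\hgt(w^{-1}\mu)$, with $C_w$ independent of $\mu$. Since $N_c$ is $\bW$-stable, every infinite combination of the $v_\mu$ converges in all the norms, and therefore lies in $\cQ$.
\end{proof}

\section{Baker--Akhiezer functions}\label{S3}

To understand the action of $\bW$ on $V_c$, we deform the exponents until $L$ has simple spectrum. In this section we study the resulting eigenfunctions.

\subsection{Symmetry and poles}
Let $F=\C(\h^*)$, and let $z\in\h^*\otimes F$ be the generic point of $\h^*$. The elements $|z+\nu|^2\in F$, $\nu\in\bP_0$, are pairwise distinct. Hence
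$$
\Phi(z):=v_z=\sum_{\nu\in\bQ_+}b_\nu(z)\,e^{z+\rho-\nu}\ ,\qquad b_0=1\,,
$$
spans the image of $\pi_{|z|^2}$ and satisfies $L\Phi(z)=|z|^2\Phi(z)$. We call it the {\it Baker--Akhiezer function}. Put
$$
p_a(z):=\prod_{j=1}^{m_a}\big(j-\pair{z}{a^\vee}\big)\ ,\qquad\Pi:=\bigcap_{w\in\bW}w(\rho-\bQ_+)\,.
$$

\begin{prop}\label{BA}
$(1)$ The support of $\Phi(z)$ is contained in $z+\Pi$.

$(2)$ For a simple reflection $s_i$, acting on exponents, $\,s_i\big(p_{\alpha_i}(z)\Phi(z)\big)=p_{\alpha_i}(s_iz)\Phi(s_iz)$.

$(3)$ Apart from the hyperplane $(z,\delta)=0$ in the affine case, the coefficients of $\Phi(z)$ can have poles only along the hyperplanes $\pair{z}{a^\vee}=j$, where $a>0$ is real and $1\le j\le m_a$. These poles are at most simple, and the residue is a multiple of the restriction of $\Phi(z-ja)$.
\end{prop}

\begin{proof}
(1) By \eqref{max} and Lemma~\ref{projQ}, the only $\le_w$-maximal exponent of $\Phi(z)$ is $z+w\rho$. Every exponent lies below a maximal one.

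(2) The series $s_i\Phi(z)$ is a quasi-invariant eigenfunction with eigenvalue $|s_iz|^2$. Comparing the coefficients of $e^{s_iz+\rho}$, we get $s_i\Phi(z)=b_{m\alpha_i}(z)\Phi(s_iz)$, where $m=m_{\alpha_i}$. By (1), the $\alpha_i$-string through $z+\rho$ carries only the coefficients $b_{k\alpha_i}$ with $0\le k\le m$. Put $\ell=\pair{z}{\alpha_i^\vee}$ and $u_k=\ell+m-2k$. The $m$ equations \eqref{string} for this string say that $b_{k\alpha_i}u_k\prod_{l\ne k}(u_k^2-u_l^2)$ does not depend on $k$. Thus $b_{k\alpha_i}$ is proportional to $(-1)^k\binom mk\prod_{l=0}^m(\ell+m-k-l)^{-1}$, and
$$
b_{m\alpha_i}=\prod_{j=1}^m\frac{j+\ell}{j-\ell}=\frac{p_{\alpha_i}(s_iz)}{p_{\alpha_i}(z)}\,.
$$

(3) Put $d_\nu=|z|^2-|z-\nu|^2=2(z,\nu)-|\nu|^2$. By \eqref{triang}, $d_\nu b_\nu$ is a combination of the $b_{\nu'}$, $\nu'<\nu$, with polynomial coefficients. Hence any polar divisor is a hyperplane $Z=\{d_\nu=0\}$ with $0\ne\nu\in\bQ_+$. We may assume that $\nu$ is not a multiple of $\delta$, so that $|\nu|^2>0$. Then the only $\nu'\in\bP_0$ for which $d_{\nu'}$ vanishes on $Z$ are $0$ and $\nu$. It follows that the poles along $Z$ are simple, and that $\Phi(z-\nu)$ has no pole along $Z$.

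Consider the residue $\Psi=(d_\nu\Phi)|_Z\ne0$, a series over the field $\C(Z)$. It is supported in $z+\Pi$ and satisfies \eqref{string}, so it is quasi-invariant. It is also an eigenfunction with eigenvalue $|z|^2$. By \eqref{max}, for every $w$, its $\le_w$-maximal exponents are among
\begin{equation}\label{two}
z+w\rho\ ,\qquad z+w\rho-\nu\,.
\end{equation}
Since $e^{z+\rho}$ does not occur in $\Psi$, subtracting a suitable multiple of $\Phi(z-\nu)|_Z$ leaves an eigenfunction with no $\le$-maximal exponent. So $\Psi$ is a multiple of $\Phi(z-\nu)|_Z$.

It remains to find $\nu$. Let $\Sigma$ be the set of $w$ for which $e^{z+w\rho}$ does not occur in $\Psi$. Then $1\in\Sigma$. For $w\in\Sigma$, the second exponent in \eqref{two} must occur, so $\nu\in w\bQ_+$. This cannot hold for all $w$: use the longest element in the finite case, and the translations, which send $\nu$ to $\nu-(\nu,\gamma)\delta$, in the affine case. Hence there are $w\in\Sigma$ and $i$ with $ws_i\notin\Sigma$. Put $a=w\alpha_i$, so that $ws_i\rho=w\rho-m_aa$. The least $j$ for which $e^{z+w\rho-ja}$ occurs in $\Psi$ satisfies $1\le j\le m_a$. This exponent is $\le_w$-maximal, because $\supp\Psi\subset z+w\rho-w\bQ_+$ and $a$ is one of the free generators of $w\bQ_+$. By \eqref{two}, $\nu=ja$. Therefore $a>0$ and $Z=\{\pair{z}{a^\vee}=j\}$.
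\end{proof}

\subsection{Resonances}
Let $S=\C[\h^*]$, and let $(A,\fm)$ be its local ring at $0$. We regard a coroot $a^\vee$ as the linear function $\pair{z}{a^\vee}$. The group $\bW$ acts on series with exponents in $z+\rho+\bP_K$ by
$$
w*\big(g(z)\,e^{z+\xi}\big)=g(w^{-1}z)\,e^{z+w\xi}\,.
$$
For $\mu\in\bP_K$, we define the set of {\it resonant roots} and the normalized eigenfunction by
$$
I(\mu):=\{a\in\bR:\ 1\le\pair{\mu}{a^\vee}\le m_a\}\ ,\qquad
\varphi_\mu:=\Phi(z+\mu)\prod_{a\in\bR}p_a(z+\mu)^{\varepsilon(a,\mu)}\,.
$$
Here $\varepsilon(a,\mu)=[a>0]-[\pair{\mu}{a^\vee}>m_a]$, and a bracket is $1$ or $0$ according as the condition holds or not. As $K>0$, the set $I(\mu)$ is finite, and $\varepsilon(a,\mu)=0$ for all but finitely many $a$.

\begin{lemma}\label{glue}
$(1)$ $\,w*\varphi_\mu=\varphi_{w\mu}$ for all $w\in\bW$.

$(2)$ The coefficients of $\varphi_\mu$ lie in $A$. The leading one is a unit times $\prod_{a\in I(\mu),\,a>0}a^\vee$.

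$(3)$ $\,\varphi_\mu\equiv\varphi_{s_a\mu}$ modulo $a^\vee$, for all $a\in I(\mu)$.
\end{lemma}

\begin{proof}
(1) By Proposition~\ref{BA}(2), $s_i*$ takes $p_{\alpha_i}(z+\mu)\Phi(z+\mu)$ to the same expression with $s_i\mu$ in place of $\mu$. The remaining factors of $\varphi_\mu$ have exponents $[a>0,\,a\ne\alpha_i]-[\pair{\mu}{a^\vee}>m_a]$, which are invariant under $(a,\mu)\mapsto(s_ia,s_i\mu)$.

(2) The factor $p_a(z+\mu)$ is a unit times $a^\vee$ if $a\in I(\mu)$, and is a unit otherwise. For $a\in I(\mu)$, we have $\varepsilon(a,\mu)=[a>0]$. Now apply Proposition~\ref{BA}(3), noting that $(z+\mu,\delta)$ is a unit in the affine case.

(3) By (1), we may assume that $a$ is simple. Let a bar denote restriction to the hyperplane $a^\vee=0$. By (2), $\bar\varphi_{s_a\mu}\ne0$. By Proposition~\ref{BA}(3), $\bar\varphi_\mu=t\,\bar\varphi_{s_a\mu}$ for a rational function $t$ on the hyperplane. The reflection $s_a$ fixes $t$ and interchanges the two series, so $t^2=1$. Suppose that $t=-1$. Then $\bar\varphi_{s_a\mu}$ is anti-invariant under $s_a$, so it satisfies \eqref{string} for even $j$ too, and hence for all $0\le j\le 2m_a$. But the $a$-string through its leading exponent has at least one and at most $m_a+1$ nonzero terms. This contradicts the nonvanishing of the Vandermonde determinant.
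\end{proof}

\section{Hessenberg varieties}\label{S4}

The congruences of Lemma~\ref{glue} have the same form as those that describe torus equivariant cohomology. In this section we turn this observation into a description of the spaces $V_c$.

\subsection{Moment graphs}
\begin{defi}\label{graph}
Let $\lambda\in\bP_K$ be dominant. The graph $\Gamma_\lambda$ has the vertices $\mu\in\bW\lambda$, and an edge with label $a^\vee$ between $\mu$ and $s_a\mu$ for each $a\in I(\mu)$. Let $H_A(\Gamma_\lambda)$ be the algebra of tuples $(f_\mu)\in\prod_\mu A$ such that
$$
f_\mu\equiv f_{s_a\mu}\mod a^\vee\ ,\qquad\forall\,\mu\in\bW\lambda\,,\ a\in I(\mu)\,.
$$
Let $H^*_S(\Gamma_\lambda)$ be the graded subalgebra whose part of degree $2d$ consists of the tuples of homogeneous polynomials of degree $d$. The {\it cohomology of $\Gamma_\lambda$} is
$$
H^*(\Gamma_\lambda):=H^*_S(\Gamma_\lambda)/S_+H^*_S(\Gamma_\lambda)\,,
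$$
where $S_+\subset S$ is the ideal generated by the linear forms.
\end{defi}

The group $\bW$ acts on these algebras by the {\it dot action} $(w\cdot f)_\mu(z)=f_{w^{-1}\mu}(w^{-1}z)$. The tuple $(2(z,\mu))_\mu$ defines an invariant class $\eta\in H^2(\Gamma_\lambda)$. In the affine case, $\Gamma_\lambda$ depends only on the class of $\lambda$ modulo $\delta$, that is, on an element of $P_+^K$.

A {\it flow-up family} is a family of homogeneous elements $y^\mu\in H^*_S(\Gamma_\lambda)$ such that $y^\mu$ is supported on the vertices $\le\mu$ and takes the value $\prod_{a\in I(\mu),\,a<0}a^\vee$ at $\mu$. We recall a standard argument.

\begin{lemma}\label{flow}
Let $\{y^\mu\}$ be a flow-up family. Then every $f\in H_A(\Gamma_\lambda)$ is uniquely a possibly infinite sum $\sum r_\mu y^\mu$ with $r_\mu\in A$. If $f$ is homogeneous, so are the $r_\mu$. Consequently,
$$
H^*(\Gamma_\lambda)=H_A(\Gamma_\lambda)/\fm H_A(\Gamma_\lambda)=\prod_\mu\C\,y^\mu\,.
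$$
\end{lemma}

\begin{proof}
Take a vertex $\mu$ of greatest height with $f_\mu\ne0$. The edges with $a\in I(\mu)$, $a<0$, lead to higher vertices, and their labels are pairwise non-proportional. So $f_\mu$ is divisible by their product, and we can subtract a multiple of $y^\mu$ and continue. The last claim follows, since $\fm$ and $S_+$ are finitely generated and the degrees of the $y^\mu$ are at most $2|I(\lambda)|$.
\end{proof}

\subsection{The spectral theorem}
\begin{theorem}\label{Spec}
In both the finite and the affine case, every $\Gamma_\lambda$ has a flow-up family, and there are isomorphisms of $\bW$-modules
$$
V_c\ \cong\bigoplus_{\lambda\in N_c\ \mathrm{dominant}}H^*(\Gamma_\lambda)\,.
$$
Under these isomorphisms, $L$ acts as multiplication by $c+\eta$.
\end{theorem}

\begin{proof}
Let $V_c(A)$ be the set of those sums $\sum_{\mu\in N_c}g_\mu\varphi_\mu$, $g_\mu\in F$, whose coefficients all lie in $A$. Each coefficient involves finitely many $\mu$. By Lemma~\ref{glue}(1), $V_c(A)$ is stable under the $*$-action. We describe this module in two ways.

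First, let $B$ be the module of all series over $A$ with exponents $z+\rho+\xi$, where $\xi\in N_c-\bQ_+$. It is an inverse limit of free $A$-modules of finite rank, on which $L$ is triangular with diagonal entries $|z+\xi|^2$. Such an entry is congruent to $c$ modulo $\fm$ exactly when $\xi\in N_c$. Hence the characteristic polynomials split into two coprime factors, and $B=B'\oplus B''$ accordingly, with $B'$ corresponding to $N_c$. Over $F$, the first summand is topologically spanned by the $\varphi_\mu$, so $B'=V_c(A)$. Modulo $\fm$, the projection to $B'$ is $\pi_c$. By Lemma~\ref{Vc}, setting $z=0$ therefore gives a $\bW$-equivariant isomorphism
\begin{equation}\label{special}
V_c(A)/\fm V_c(A)\cong V_c\,.
\end{equation}
Projecting $e^{z+\rho+\mu}$ to $B'$, we also obtain elements $u_\mu=e^{z+\rho+\mu}+(\text{lower terms})$ of $V_c(A)$, for $\mu\in N_c$.

Second, put $\eu_\mu=\prod_{a\in I(\mu)}a^\vee$. We claim that
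\begin{equation}\label{loc}
V_c(A)=\Big\{\,\sum_{\mu\in N_c}\frac{f_\mu}{\eu_\mu}\,\varphi_\mu\ :\ (f_\mu)\in\bigoplus_\lambda H_A(\Gamma_\lambda)\Big\}\,.
\end{equation}
Since $A$ is factorial, it suffices to compare the conditions at each prime $\fp$ of height one. Write $g_\mu=f_\mu/\eu_\mu$. If $\fp$ is not generated by a coroot, then by Lemma~\ref{glue}(2) the $\varphi_\mu$ form a triangular family over $A_\fp$ with invertible leading coefficients. So $\sum g_\mu\varphi_\mu$ has coefficients in $A_\fp$ if and only if all $g_\mu$, or equivalently all $f_\mu$, lie in $A_\fp$.

Now let $\fp=(a^\vee)$ with $a>0$. The edges with label $\pm a^\vee$ are disjoint pairs $\{\mu,\mu'\}$, where $a\in I(\mu)$ and $\mu'=s_a\mu<\mu$. For each pair, replace $\varphi_\mu$ by $(\varphi_\mu-\varphi_{\mu'})/a^\vee$. By Lemma~\ref{glue}(2) and (3), this again gives a triangular family over $A_\fp$ with invertible leading coefficients. So the condition at an unpaired vertex is $f_\mu\in A_\fp$ as before, and the condition at a pair is
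\begin{equation}\label{paircond}
a^\vee g_\mu\in A_\fp\ ,\qquad g_\mu+g_{\mu'}\in A_\fp\,.
\end{equation}
Write $\eu_\mu=a^\vee h$. Then $\eu_{\mu'}=s_a(\eu_\mu)=-a^\vee s_a(h)$, where $h$ and $s_a(h)$ are units of $A_\fp$ that are congruent modulo $a^\vee$. Hence \eqref{paircond} says that $f_\mu$ and $f_{\mu'}$ lie in $A_\fp$ and are congruent modulo $a^\vee$. This proves \eqref{loc}.

Since $w(\eu_\mu)=\eu_{w\mu}$, the identification \eqref{loc} takes the $*$-action to the dot action. By Lemma~\ref{glue}(2), the tuple corresponding to $u_\mu$ is supported on the vertices $\le\mu$, and its value at $\mu$ is a unit times $\prod_{a\in I(\mu),\,a<0}a^\vee$. The congruences of Definition~\ref{graph} hold for each homogeneous Taylor component of a tuple separately. Taking the component of the degree of this product and rescaling, we get a flow-up family. The required isomorphism now follows from \eqref{special}, \eqref{loc} and Lemma~\ref{flow}. Finally, $L$ multiplies $f_\mu$ by $|z+\mu|^2=c+2(z,\mu)+|z|^2$, and $|z|^2\in\fm$.
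\end{proof}

\begin{proof}[Proof of Theorem~\ref{Other}$(1)$]
In the finite case, $\cQ$ is the space of exponential quasi-invariants. Its topology is discrete, so $\cQ=\bigoplus_cV_c$ by Lemma~\ref{projQ}. Now apply Theorem~\ref{Spec}.
\end{proof}

\subsection{Topological interpretation}
Assume that $m$ is constant. Let $\check\g$ be the (completed) Kac--Moody algebra with Cartan subalgebra $\h^*$ and real roots $a^\vee$. Let $\check G$ be its group and $\check T$ the maximal torus (see \cite{Ku}), so that $H^*(B\check T,\C)=S$. For a dominant $\lambda\in\bP_K$, let $\check\g_{\ge j}$ be the closed span of the eigenspaces of $\mathrm{ad}\,\lambda$ with eigenvalues $\ge j$. Let $\check P_\lambda$ be the parabolic subgroup with Lie algebra $\check\g_{\ge0}$. Choose a regular $\sigma\in P_\C\subset\h^*$; then $\pair{\sigma}{a^\vee}\ne0$ for all $a\in\bR$. Formula \eqref{Hess} now defines a closed $\check T$-stable subvariety $\cH_\lambda$ of the (ind-)variety $\check G/\check P_\lambda$. The following fact is essentially contained in \cite{DPS,GKM04,GKM06}; we include the short proof.

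\begin{prop}\label{pave}
We have $H^*_{\check T}(\cH_\lambda,\C)=H^*_S(\Gamma_\lambda)$ and $H^*(\cH_\lambda,\C)=H^*(\Gamma_\lambda)$.
\end{prop}

\begin{proof}
Label the fixed point $w\check P_\lambda$ by $\mu=w\lambda$. Its Schubert cell is a free orbit of the finite-dimensional unipotent group $U_\mu$ whose roots are the $a^\vee>0$ with $\pair{\mu}{a^\vee}<0$. These roots are real, so $\mathrm{ad}\,\sigma$ is invertible on the Lie algebra of $U_\mu$. By induction along the lower central series, $u\mapsto\Ad(u^{-1})\sigma-\sigma$ is then a $\check T$-equivariant isomorphism of $U_\mu$ onto its Lie algebra. It takes the intersection of the cell with $\cH_\lambda$ to the sum of the root spaces with $-m\le\pair{\mu}{a^\vee}<0$.

Thus $\cH_\lambda$ is paved by representations of $\check T$ whose weights are, up to sign, the $a^\vee$ with $a\in I(\mu)$, $a<0$. It follows that $H^*_{\check T}(\cH_\lambda)$ embeds in the cohomology of the fixed points, and that its quotient by $S_+$ is $H^*(\cH_\lambda)$. The closures of the root lines in the cells are invariant spheres that realize the edges of $\Gamma_\lambda$, so the image lies in $H^*_S(\Gamma_\lambda)$. As all cells have even dimension, their Thom classes extend to a flow-up family. By Lemma~\ref{flow}, the image is all of $H^*_S(\Gamma_\lambda)$.
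\end{proof}

\begin{remark}
In the affine case the translations fix $\sigma$ modulo the centre of $\check\g$. Their lifts to $\check G$ therefore preserve $\cH_\lambda$, and they induce the dot action of $\Lambda$. In the finite case $\cH_\lambda$ is smooth and projective \cite{DPS}, and $\eta$ is a nonzero multiple of an ample class. The nilpotent part of $L$ is then a Lefschetz operator.
\end{remark}

\section{Elliptic quasi-invariants}\label{S5}

In this section we prove Theorem~\ref{Main}. We first show that the cohomology of $\cL_m^n$ does not depend on the elliptic curve, and then compute it for the Tate curve. Here and in Section~\ref{S6}, we are in the affine case.

\subsection{Local structure and duality}\label{S5.1}
Let $E=\C^*/q^\Z$. Then $M$ is the quotient of the torus $\mathrm{Hom}(P,\C^*)$ by the action of $\Lambda$ in which $\gamma$ multiplies $e^\mu$ by $q^{(\mu,\gamma)}$. With $q=e^{-\delta}$, this is the action of the translations in $\bW$. The local sections of $\cL^n$ are the $\Lambda$-invariant expressions $e^{n\omega_0}f$, where $f$ is analytic on a $\Lambda$-stable open set, and $W=\bW/\Lambda$ acts on them in the evident way (see \cite{Lo} and \cite[Chap.~13]{Kac}). The preimage of $D_\alpha$ is the union of the hypersurfaces $e^{\alpha+j\delta}=1$. In particular, $\vartheta^2$ is an invariant section of $\cL^{2\kappa}$ with divisor $\sum_{\alpha>0}2m_\alpha D_\alpha$. The same description applies to the Tate curve over $\C((q))$.

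\begin{lemma}\label{local}
The natural map $\tau:M\to M_m$ is finite and bijective. The sheaves $\cQ_m(n)$ correspond to the powers of a line bundle $\cL_m$ on $M_m$ with $\tau^*\cL_m=\cL$. The variety $M_m$ is Gorenstein, and its dualizing sheaf is $W$-equivariantly isomorphic to $\cL_m^{2\kappa}\otimes\sgn$.
\end{lemma}

\begin{proof}
For $x\in M$, let $W_x$ be the Weyl group of the root system $\{\alpha:x\in D_\alpha\}$. In flat coordinates centred at $x$, this group acts linearly, and the divisors $D_\alpha$ through $x$ are its reflection hyperplanes. Since $s_ae^{\omega_0}\equiv e^{\omega_0}$ modulo $1-e^a$, it acts trivially on the fibre of $\cL$ at $x$. Averaging, we get a $W_x$-invariant local generator of $\cL$.

Completion is exact, so the completion of $\cQ_m(n)$ at a point of $M/W$ is the product, over the points $x$ above it, of the completions of $Q_m(W_x)$, each multiplied by the $n$-th power of such a generator. This proves the first two claims. It also shows that $M_m$ is Gorenstein, since the quasi-invariants of any finite Coxeter group form a Gorenstein algebra \cite{EG,BEG}.

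The dualizing sheaf is thus an invertible sheaf of rational $r$-forms, and it is determined in codimension one. There $M_m$ is a product of a smooth germ with the curve $\Spec\C[u^2,u^{2m_\alpha+1}]$, whose dualizing sheaf is generated by $u^{-2m_\alpha}du$. Hence the dualizing sheaf is $\vartheta^{-2}\cL_m^{2\kappa}$ times a translation invariant $r$-form, on which $W$ acts by the sign character.
\end{proof}

Formula \eqref{main2} is now Serre duality on $M_m$. Definition \eqref{Qell} is algebraic and commutes with extension of the ground field. By the Lefschetz principle, Lemma~\ref{local} therefore holds over any algebraically closed field of characteristic zero.

\begin{remark}
The divisor $D_\alpha$ is connected unless $\alpha$ is a long root of $Sp(r)$, $r\ge1$. For $SU(2)$ it consists of the four points of $E[2]$. We impose \eqref{Qinv} at all four, whereas \cite{BR} imposes it at the origin only.
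\end{remark}

\subsection{The heat operator}
\begin{lemma}\label{const}
Let $n=\kappa+K$ with $K\ge1$. The character of the $W$-module $H^i(M_m,\cL_m^n)$ is the same for all complex elliptic curves and for the Tate curve over $\C((q))$.
\end{lemma}

\begin{proof}
We use the heat operator argument familiar from \cite{Hi}. Let $q$ vary over the punctured unit disc $D$, and define $\cQ_m(n)$ by \eqref{Qell} on the total space of the family $M/W\to D$. The flat coordinates and the generators in the proof of Lemma~\ref{local} can be chosen to depend holomorphically on $q$. Hence $\cQ_m(n)$ is flat over $D$ and restricts on each fibre to the sheaf of the same name.

The product $\vartheta$ and the sum $U$ in \eqref{Ldef} converge for $|q|<1$. The proof of Lemma~\ref{pres} is local, so it shows that $L$ is a $W$-equivariant $\C$-linear endomorphism of the sheaf $\cQ_m(n)$. If $f$ has level $n$, then $f/\vartheta$ has level $K$. For $\xi$ of level $K$ we have $|\xi-\delta|^2=|\xi|^2-2K$. Therefore
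\begin{equation}\label{Leib}
L\big(g(q)f\big)=g(q)\,Lf-2Kq\,g'(q)\,f\,.
\end{equation}
It follows that $L$ induces a connection on each isotypic component of each higher direct image of $\cQ_m(n)$ on $D$. These direct images are coherent by Grauert's theorem, and a coherent sheaf with a connection is locally free. So they commute with base change, and the character does not depend on $q\in D$.

Finally, make the construction \eqref{Qell} algebraically over the Legendre family. By generic base change, the character for its generic fibre is equal to that for almost all of its complex fibres. The Tate curve has transcendental $j$-invariant, so it becomes isomorphic to the generic fibre after a field extension.
\end{proof}

\subsection{The Tate curve}
From now on, $E$ is the Tate curve over $k=\C((q))$, and $n=\kappa+K$. Recall that $\cQ$ denotes the space of quasi-invariant series with exponents in $\rho+\bP_K=\bP_n$. It is a Fr\'echet space over $k$, on which $\bW$ acts $k$-linearly and continuously.

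We use Berkovich analytifications and two standard theorems. First, analytification of coherent sheaves on a projective variety is exact and preserves cohomology and finite direct images \cite[Section~3.4]{Be}. Second, coherent sheaves on the quasi-Stein space $\bT^\an$ have no higher cohomology \cite{Ki} (see \cite[Section~3.3]{Be} for the comparison with rigid spaces).

\begin{prop}\label{unif}
There are $W$-equivariant isomorphisms $H^i(M_m,\cL_m^n)\cong H^i(\Lambda,\cQ)$.
\end{prop}

\begin{proof}
The map $\tau$ is finite and bijective on geometric points, so $\tau^\an$ is a homeomorphism. Composing it with the Tate uniformization, we get a topological covering $u:\bT^\an\to M_m^\an$ with group $\Lambda$. For a coherent sheaf $\cF$ on $M_m$, put $\tilde\cF=u^{-1}\cF^\an$. This functor is exact. Call $\cF$ {\it acyclic} if $H^j(\bT^\an,\tilde\cF)=0$ for all $j>0$. Acyclic sheaves are closed under extensions and under cokernels of injective maps. Any sheaf of the form $\tau_*\mathcal G$ is acyclic, because $\tilde\cF$ is then a coherent sheaf on $\bT^\an$.

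We show that every $\cF$ is acyclic by noetherian induction on its support, as in Chevalley's theorem on affine schemes. Passing to a filtration, we may assume that $\cF$ is a sheaf on an integral subscheme $Z\subset M_m$. Let $Z'=\tau^{-1}(Z)_{\rm red}$. The map $Z'\to Z$ is birational, since it is bijective on geometric points and the characteristic is zero. Hence the evaluation map $\mathcal Hom_{\cO_Z}(\tau_*\cO_{Z'},\cF)\to\cF$ is generically an isomorphism. Its source has the form $\tau_*\mathcal G$, and its kernel and cokernel are acyclic by induction. So its image is acyclic, and therefore so is $\cF$.

The Cartan--Leray spectral sequence of $u$ now gives $H^i(M_m,\cF)\cong H^i(\Lambda,\tilde\cF(\bT^\an))$. For $\cF=\cL_m^n$, the sheaf $\cF^\an$ is cut out of $(\cL^n)^\an$ by the congruences in \eqref{Qell}. By the description in Section~\ref{S5.1}, $\tilde\cF(\bT^\an)=\cQ$.
\end{proof}

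\begin{proof}[Proof of Theorem~\ref{Main}]
By Lemmas~\ref{local} and \ref{const} and Proposition~\ref{pave}, it remains to compute the $W$-module $H=H^i(\Lambda,\cQ)$. This is the cohomology of a Koszul complex of Fr\'echet spaces, and it is finite-dimensional over $k$ by Proposition~\ref{unif}. By the open mapping theorem the coboundaries are closed, so the quotient topology on $H$ is the usual topology of a finite-dimensional $k$-vector space.

By Lemma~\ref{projQ}, the $\pi_c$ induce continuous, $\C$-linear, $W$-equivariant projectors on $H$. They satisfy
$$
\pi_cH=H^i(\Lambda,V_c)\ ,\qquad h=\sum_c\pi_ch\quad\text{for all }h\in H\,.
$$
The values of $c$ that occur form a discrete set of rational numbers. By \eqref{Leib}, $q\,\pi_c=\pi_{c-2K}\,q$. Put $H_0=\bigoplus_{0\le c<2K}\pi_cH$, and consider the multiplication map
\begin{equation}\label{mult}
k\otimes_\C H_0\to H\,.
\end{equation}
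An element of its source has the form $\sum_jq^jh_j$ with $h_j\in H_0$. For $0\le c<2K$, the projector $\pi_{c-2Kj}$ takes the image of this element to $q^j\pi_ch_j$. Hence \eqref{mult} is injective. Its image contains every $\pi_cH$, so it is dense. It is also a $k$-subspace, so it is closed. Thus \eqref{mult} is an isomorphism.

Each element of $P_+^K$ has exactly one representative $\lambda\in\bP_K$ with $0\le|\lambda|^2<2K$. Theorem~\ref{Spec} therefore identifies $H_0$ with the right-hand side of \eqref{main1}.
\end{proof}

\begin{remark}
The proof also computes the KZB connection over the Tate curve. Under the isomorphism \eqref{mult}, $L$ acts on the summand indexed by $\lambda$ as $-2Kq\,\frac d{dq}+|\lambda|^2+\eta$. Thus the connection has a regular singularity, and the nilpotent part of its residue is proportional to the cup product with $\eta$.
\end{remark}

\section{Vanishing and character formulas}\label{S6}

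In this section we derive Corollaries~\ref{Van} and \ref{Verl} from Theorem~\ref{Main}.

\subsection{Connected components}
For $\lambda\in P_+^K$, let $J(\lambda)=\{a\in\bR:|\pair{\lambda}{a^\vee}|\le m_a\}$. Let $W(\lambda)\subset\bW$ be the subgroup generated by the reflections in these roots. It contains the stabilizer $\bW_\lambda$ of $\lambda$. The connected component $\Gamma_\lambda^0$ of the vertex $\lambda$ has vertex set $W(\lambda)\lambda$. Hence $H^*(\Gamma_\lambda)$ is coinduced from the $W(\lambda)$-module $H^*(\Gamma^0_\lambda)$.

\begin{lemma}\label{fin}
If $K>\kappa$, then $W(\lambda)\cap\Lambda$ is trivial, so that $W(\lambda)$ embeds in $W$.
\end{lemma}

\begin{proof}
Let $\mathbf c\in\h$ be the canonical central element, so that $\pair{\xi}{\mathbf c}$ is the level of $\xi$. Suppose that $\mathbf c$ lies in the real span of the coroots of $J(\lambda)$. Then $\mathbf c=\sum r_j\beta_j^\vee$, where $r_j>0$ and the $\beta_j\in J(\lambda)$ are linearly independent. The inequalities $\pair{\xi}{\beta_j^\vee}>0$ define a nonempty open set of real points of positive level. This set meets some open chamber, so there is a $w\in\bW$ with all $w\beta_j>0$. Every positive real root $a$ is conjugate to a simple root in its support, whence $\pair{\rho}{a^\vee}\ge m_a$. Therefore
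$$
K=\sum r_j\pair{\lambda}{\beta_j^\vee}\le\sum r_j\,m_{\beta_j}\le\sum r_j\pair{\rho}{w\beta_j^\vee}=\pair{\rho}{\mathbf c}=\kappa\,,
$$
a contradiction. So there is a point of level one on which all coroots of $J(\lambda)$ vanish. It is fixed by $W(\lambda)$, but by no nontrivial translation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Van}]
Let $K=n-\kappa>\kappa$. By Lemma~\ref{fin}, the $\Lambda$-module $H^*(\Gamma_\lambda)$ is coinduced from the trivial subgroup, so it has no higher cohomology. Theorem~\ref{Main} gives the vanishing, together with the formula
\begin{equation}\label{ind}
H^0(M_m,\cL_m^n)\ \cong\ \bigoplus_{\lambda\in P_+^K}\Ind_{W(\lambda)}^WH^*(\Gamma_\lambda^0)\,.
\end{equation}
By Lemma~\ref{flow}, $\dim H^*(\Gamma^0_\lambda)=[W(\lambda):\bW_\lambda]$. So the summand indexed by $\lambda$ has dimension $|W|/|\bW_\lambda|$, which is the number of $\Lambda$-orbits in $\bW\lambda$. These numbers add up to $|P/K\Lambda|=[P:\Lambda]K^r$. For $n=2\kappa$, the group $H^r(M_m,\cL_m^n)$ is nonzero by Serre duality.

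Now let $G=SU(N)$, so that $K>mN$. View $\lambda$ as a configuration of $N$ points on the circle $\Z/K$ with consecutive gaps $\pair{\lambda}{\alpha_i^\vee}$, and let $n_v$ be the number of points at $v\in\Z/K$. Join two points if their distance is at most $m$, and let $X_\lambda$ be the chromatic symmetric function of the resulting graph. Some gap exceeds $m$. Rotations of the extended Dynkin diagram induce inner automorphisms of $W$, so we may assume that this is the gap $\pair{\lambda}{\alpha_0^\vee}$. The summand of \eqref{ind} is then the cohomology of a finite Hessenberg variety.

The preimage of this variety in the full flag manifold is the regular semisimple Hessenberg variety of the above graph. By the theorem of Brosnan--Chow and Guay-Paquet \cite{BC,GP}, the dot action on its cohomology has Frobenius characteristic $\omega X_\lambda$, where $\omega$ is the standard involution. The fibres are products of flag manifolds, whose cohomology is spanned by dot-invariant Chern classes. By the Leray--Hirsch theorem, our summand has characteristic $\omega X_\lambda/\prod_vn_v!$.

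A weight $\lambda$ is a cyclic word in $N$ points and $K$ unit steps with a marked point, and a multiset $(n_v)$ is such a word with a marked step. So the sum over $P_+^K$ is $N/K$ times the sum over all multisets of size $N$. A proper colouring, taken up to permutations of coincident points, is a sequence of subsets of $\Z/K$, each with all distances greater than $m$. Let $Z(y)$ be the generating polynomial of such subsets by size. Then the characteristic of \eqref{ind} is $N/K$ times the coefficient of $y^N$ in $\omega\prod_iZ(x_iy)=\prod_iZ(-x_iy)^{-1}$.

For $j\le N$, the coefficient of $y^j$ in $Z(y)$ is $\frac K{K-mj}\binom{K-mj}j$. By Lagrange inversion, $Z(y)\equiv B(y)^K$ modulo $y^{N+1}$, where $B=1+yB^{-m}$, and
$$
-\log B(-y)=\sum_{l\ge1}\binom{(m+1)l-1}{l-1}\frac{y^l}l\,.
$$
Thus, modulo $y^{N+1}$, the product equals $\exp\sum_lK\binom{(m+1)l-1}{l-1}\big(\sum_ix_i^l\big)y^l/l$. Expanding in power sums gives \eqref{char}.
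\end{proof}

\begin{proof}[Proof of Corollary~\ref{Verl}]
Invariant sections are quasi-invariant, so $H^i(M_m,\cL_m^n)^W=H^i(M,\cL^n)^W$. For $n>0$, this space vanishes if $i>0$, and for $i=0$ it has a basis indexed by the $W$-orbits in $P/n\Lambda$, that is, by $P_+^n$. Now take $W$-invariants in \eqref{main1}.
\end{proof}

\subsection{Examples}
\begin{example}
Let $G=SU(2)$ and $m=K=1$. Then $M_1$ is a curve with four cusps, of arithmetic genus $5$, and $\cL_1^3$ has degree $6$. Each of the two spaces $\cH_\lambda$ is an infinite chain of projective lines, which $\Lambda=\Z$ shifts by one step. So $H^0(\cH_\lambda)=\C$ and $H^2(\cH_\lambda)=\prod_\Z\C$. Theorem~\ref{Main} gives $H^0(M_1,\cL_1^3)=\C^4$ and $H^1(M_1,\cL_1^3)=\sgn^{\oplus2}$, in agreement with the Riemann--Roch formula.
\end{example}

\begin{example}
Let $G=SU(3)$, $m=1$ and $K=4$. Up to permutations, the weights of level $4$ are $(4,0,0)$, $(2,2,0)$, $(3,1,0)$ and $(2,1,1)$; they occur $3$, $3$, $6$ and $3$ times. The connected components of $\cH_\lambda$ are points, points, projective planes and del Pezzo surfaces of degree six, respectively. Formula \eqref{ind} gives a space of dimension $3\cdot1+3\cdot3+6\cdot3+3\cdot6=48$. Its invariant part has dimension $3+3+6\cdot3+3\cdot4=36=|P_+^7|$.
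\end{example}

\section{Polynomial quasi-invariants}\label{S7}

In this last section we prove Theorem~\ref{Other}(2). The multiplicity $m$ is constant, and $V$ is the complexified Lie algebra of $T$.

\begin{prop}\label{ring}
Restriction to the base point of the affine Grassmannian identifies the algebra $H^*_{T\times S^1}(Y_m,\C)^\Lambda$ with
$$
Q_{m,\hbar}:=\{f\in\C[V][\hbar]\,:\ s_\alpha f\equiv f\ \mathrm{mod}\ (\alpha+j\hbar)\,,\ \forall\,\alpha\in R\,,\ 1\le j\le m\}\,.
$$
\end{prop}

\begin{proof}
The space $Y_m$ is the variety \eqref{Hess} for the loop group of $G$, graded by the powers of $t$, and the proof of Proposition~\ref{pave} applies to it without change. The lattice $\Lambda$ permutes the fixed points simply transitively. So a $\Lambda$-invariant tuple is determined by its value $f$ at the base point $o$, and it suffices to check the congruences at $o$. The edges at $o$ correspond to the affine roots $a=\alpha+j\hbar$ with $1\le j\le m$. The other end of such an edge is $s_as_\alpha\, o$, where $s_as_\alpha\in\Lambda$. The value there is $s_as_\alpha f$, which is congruent to $s_\alpha f$ modulo $a$.
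\end{proof}

The algebra $Q_{m,\hbar}$ is the homogenization of the ring of difference quasi-invariants (see \cite{Ch00} and \cite[Section~5]{AEFY}). We claim no novelty for the algebraic statement about its leading terms that remains to be checked, but we give the argument for completeness.

\begin{proof}[Proof of Theorem~\ref{Other}$(2)$]
For $f\in Q_{m,\hbar}$, the difference $f-s_\alpha f$ is divisible by $\prod_{j=-m}^m(\alpha+j\hbar)$. So setting $\hbar=0$ gives an injective homomorphism $Q_{m,\hbar}/(\hbar)\to Q_m(W)$, which is $W$-equivariant and natural in $m$. Its image $Q'$ is spanned by the top homogeneous parts of the polynomials in $Q_{m,1}:=Q_{m,\hbar}|_{\hbar=1}$. We must show that $Q'=Q_m(W)$.

Apply the finite case of Section~\ref{S3} to the dual root system, so that $z\in V$, and regard $e^\xi$ as the function $e^{\pair\xi x}$ of $x\in V^*$. By Proposition~\ref{BA},
$$
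\psi(z,x):=\Phi(z)\prod_{a>0}p_a(z)=\Theta(z,x)\,e^{\pair zx}\,,
$$
where $\Theta$ is a polynomial in $z$ whose coefficients are entire in $x$. Its degree is at most $m|R_+|$, because the recursion for the eigenfunction $\Phi/\vartheta$ of $\Delta-U$ involves only constants and division by the $d_\nu$. We have $\psi(z+\mu)=\varphi_\mu\prod_{\pair{\mu}{a^\vee}>m}p_a(z+\mu)$, and the last product is $\bW$-equivariant in $(z,\mu)$. So Lemma~\ref{glue}(3) shows that all Taylor coefficients of $\psi$ at $x=0$ lie in $Q_{m,1}$.

Let $\psi_0=\Theta_0(z,x)e^{\pair zx}\ne0$ be the term of lowest order in $\epsilon$ in $\psi(z/\epsilon,\epsilon x)$. Its Taylor coefficients in $x$ lie in $Q'$. In particular, $\psi_0$ is quasi-invariant in $z$, and $\deg_z\Theta_0\le m|R_+|$. These two properties determine the rational Baker--Akhiezer function $\psi_{\rm rat}$ up to a factor depending only on $x$ \cite{CV,CFV}. A linear functional on $\C[V]$ therefore kills all Taylor coefficients of $\psi_0$ if and only if it kills those of $\psi_{\rm rat}$. Hence the latter lie in $Q'$ as well.

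We now use two known properties of $\psi_{\rm rat}$ (see \cite{CV,EG}). First, $\psi_{\rm rat}=\sum_{d\ge0}\psi^{(d)}$, where $\psi^{(d)}$ has bidegree $(d,d)$ and $\psi^{(0)}$ is a nonzero constant. Second, for every $f\in Q_m(W)$ of degree $d$, there is a differential operator $L_f$ in $x$, with rational coefficients and homogeneous of degree $-d$, such that $L_f\psi_{\rm rat}=f(z)\psi_{\rm rat}$. Thus $L_f\psi^{(d)}=f(z)\psi^{(0)}$. Evaluating at a generic $x$, we express $f$ as a linear combination of Taylor coefficients of $\psi_{\rm rat}$. So $f\in Q'$.
\end{proof}

\end{document}
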